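# Blocks of quantum affine superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the blocks of the category of finite-dimensional representations, and of the category $\mathcal O$, for the untwisted quantum affine superalgebras of type $A$ and of orthosymplectic type. Two irreducible representations lie in the same block if and only if their highest $\ell$-weights differ by a product of $\ell$-roots. The blocks form an abelian group under tensor product. We compute this group for $\mathcal O$, and for the finite-dimensional category in type $A$. Its integral part depends only on the superdimension of the vector representation. The proof uses neither a classification of finite-dimensional irreducible representations nor a Weyl group action.

## 1. Introduction

### 1.1.

The finite-dimensional representations of a quantum affine algebra do not form a semisimple category, and a basic problem is to find its blocks. Etingof and Moura [EM] solved it in terms of elliptic central characters. Chari and Moura [CM] identified the set of blocks with the $\ell$-weight lattice modulo the $\ell$-root lattice. Kashiwara, Kim, Oh and Park [KKOP] later found a simply laced root system inside this group.

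For quantum affine superalgebras, the finite-dimensional irreducible representations of type $A$ were classified by Zhang [Zh]. In the orthosymplectic case, Kwon, Lee and Okado [KLO, KLO2] constructed irreducible $q$-oscillator representations and related them to finite-dimensional representations of ordinary quantum affine algebras. Blocks have been studied for the undeformed loop superalgebras [CaM], but we know of no description in the quantum case.

The arguments of [EM, CM, KKOP] rest on fundamental representations, which generate all irreducible ones, and on the action of the Weyl group. Neither is available here. At an isotropic node there is no polynomiality condition, and there is no reflection which preserves the Dynkin diagram.

### 1.2.

Let $\mathfrak g$ be $\mathfrak{sl}(m|n)$ with $m\ne n$, $\mathfrak{osp}(2m+1|2n)$, or $\mathfrak{osp}(2m|2n)$, where $m\ge1$ and the rank is $r\ge 4$. We call these types $A$, $B$ and $D$. Let $U$ be the Drinfeld–Jimbo quantum affine superalgebra of $\mathfrak g$ at level zero.

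We consider the category $\mathcal F$ of finite-dimensional $U$-modules and the category $\mathcal O$, defined as in [MY]. The latter contains the $q$-oscillator representations. Let $\mathcal P$ be the group of rational $\ell$-weights, $\mathcal Q\subset\mathcal P$ the subgroup generated by the $\ell$-roots, and $L(\Psi)$ the irreducible module with highest $\ell$-weight $\Psi$.

**Theorem A.** *Let $\mathcal C$ be $\mathcal F$ or $\mathcal O$. Two irreducible modules $L(\Psi),L(\Psi')\in\mathcal C$ lie in the same block of $\mathcal C$ if and only if $\Psi^{-1}\Psi'\in\mathcal Q$. The tensor product makes the set $\mathcal B(\mathcal C)$ of blocks an abelian group, and*
$$\mathcal B(\mathcal F)\subset\mathcal B(\mathcal O)=\mathcal P/\mathcal Q .$$

This is quite unlike the finite type. There the degree of atypicality is constant on blocks, and tensoring with $X\otimes X^*$ usually leaves a block. Here tensoring with $X\otimes X^*$, for an irreducible $X\in\mathcal F$, preserves every block.

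### 1.3.

Let $\mathbb A=\mathbb Z[\mathbb C^\times]$ be the group ring, let $\mathsf q\in\mathbb A$ be the class of $q$, and let $[k]_{\mathsf q}$ be the quantum integer in $\mathsf q$. Put $\rho=m-n$. Define an $\mathbb A$-module $K$ by the following presentation.

| type | generators | relations |
|---|---|---|
| $A$ | $u$ | $[\rho]_{\mathsf q}u=0$ |
| $B$ | $u$ | $[\rho]_{\mathsf q}u=[\rho-1]_{\mathsf q}u$ |
| $D$ | $u,\omega$ | $[2]_{\mathsf q}\omega=[\rho]_{\mathsf q}u=[\rho-2]_{\mathsf q}u$ |

Let $\mathrm{Div}^0$ be the group of divisors of degree zero on $\mathbb C^\times/q^{2\mathbb Z}$. Let $\overline{\mathcal B}(\mathcal C)$ be the quotient of $\mathcal B(\mathcal C)$ by the classes of one-dimensional modules.

**Theorem B.**

1. *There is an exact sequence $0\to K\to\overline{\mathcal B}(\mathcal O)\to(\mathrm{Div}^0)^{r}\to0$.*
2. *The vector representations generate the subgroup $\mathbb Au\subset K$, which is isomorphic to $\mathbb A/(f)$. Here $f=[\rho]_{\mathsf q}$, $[\rho]_{\mathsf q}-[\rho-1]_{\mathsf q}$ and $1+\mathsf q^{2\rho-2}$ in types $A$, $B$ and $D$, respectively.*
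3. *In type $A$ with $n\ge1$ and the distinguished fundamental system, there is an exact sequence $0\to K\to\overline{\mathcal B}(\mathcal F)\to\mathrm{Div}^0\to0$.*

We call $K$ the group of integral blocks. It depends on $(m,n)$ only through $m-n$. For example, the vector representations of $\mathfrak{sl}(n+1|n)$ lie in blocks of one-dimensional modules.

### 1.4.

The proof of Theorem A has three steps.

First, we show that highest $\ell$-weights multiply under tensor product. For ordinary quantum affine algebras this follows from the coproduct formulas in [Da]. We use only one imaginary root vector of degree $\delta$ for each node. A component of the highest $\ell$-weight is the transfer function of a linear system, and the coproduct connects two such systems in series.

Second, we replace the tensor product of two highest $\ell$-weight modules by a highest $\ell$-weight module with the same composition factors. The use of a cyclic lattice for this purpose follows the fusion product of Hernandez [He]. We obtain generic cyclicity from a degeneration in the principal gradation, together with an argument on Borel subalgebras from [Bo, HJ].

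Third, we produce each $\ell$-root by letting a zero of one highest $\ell$-weight cancel a pole of another. This works in the same way at even and odd nodes. Duals then remove the auxiliary factors.

### 1.5.

Two questions are left open. In types $B$ and $D$, Theorem A decides when two finite-dimensional modules are in the same block, but we do not determine the whole subgroup $\mathcal B(\mathcal F)$ of $\mathcal P/\mathcal Q$. We also do not address the equivalence of categories asked for in [KLO, Section 8.1].

Section 2 fixes the notation. In Section 3 we study $\ell$-weights, and in Section 4 tensor products. Theorems A and B are proved in Sections 5 and 6. Section 7 contains remarks on oscillator representations and on other types.

## 2. Quantum affine superalgebras

### 2.1. Definitions

Let $q\in\mathbb C^\times$ be transcendental, and put $[k]=(q^k-q^{-k})/(q-q^{-1})$. We use the following notation.

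- $s_1,\dots,s_{m+n}$: signs, $m$ of which are $+1$. In types $B$ and $D$ we assume $s_{m+n}=1$.
- $\varepsilon_1,\dots,\varepsilon_{m+n}$: vectors with $(\varepsilon_i|\varepsilon_j)=s_i\delta_{ij}$.
- $I=\{1,\dots,r\}$ and $\hat I=I\cup\{0\}$, where $r=m+n-1$ in type $A$ and $r=m+n$ otherwise.
- $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i\in I$, except that $\alpha_r=\varepsilon_r$ in type $B$ and $\alpha_r=\varepsilon_{r-1}+\varepsilon_r$ in type $D$.
- $\alpha_0=\delta-\theta$, where $\theta$ is the highest root and $\delta$ is the null root.
- $b_{ij}=(\alpha_i|\alpha_j)$, and $p(i)$ is the parity of $\alpha_i$.
- $Q=\bigoplus_{i\in I}\mathbb Z\alpha_i$ and $Q_+=\sum_{i\in I}\mathbb Z_{\ge0}\alpha_i$.

The integer matrix $(b_{ij})_{i,j\in I}$ is nondegenerate and indecomposable.

Let $U$ be the quantum affine superalgebra of [Ya], divided by the relation $k_\delta=1$. It is generated by $e_i,f_i,k_i^{\pm1}$ $(i\in\hat I)$. The $k_i$ commute, and
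$$k_ie_jk_i^{-1}=q^{b_{ij}}e_j,\qquad k_if_jk_i^{-1}=q^{-b_{ij}}f_j,\qquad [e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q-q^{-1}},$$
where $[\ ,\ ]$ is the supercommutator. We do not need the form of the Serre relations. It is a Hopf superalgebra with
$$\Delta(k_i)=k_i\otimes k_i,\qquad\Delta(e_i)=1\otimes e_i+e_i\otimes k_i^{-1},\qquad\Delta(f_i)=f_i\otimes1+k_i\otimes f_i .$$

Let $U^+$ and $U^-$ be the subalgebras generated by the $e_i$ and by the $f_i$ $(i\in\hat I)$. The algebra $U$ is graded by $Q\oplus\mathbb Z\delta$. For $a\in\mathbb C^\times$, multiplication by $a^l$ in degree $\beta+l\delta$ is a Hopf automorphism. We write $M_a$ for the pullback of a module $M$.

### 2.2. Drinfeld generators

The following is due to Beck [Be] for $n=0$, to Yamane [Ya, Theorem 8.5.1] in type $A$, and to Bezerra, Futorny and Kashuba [BFK] in the orthosymplectic case. We normalize the generators to match Section 2.1.

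**Theorem 2.1.** *There are elements $x^\pm_{i,l}$ and $h_{i,d}$ $(i\in I,\ l\in\mathbb Z,\ d\in\mathbb Z\setminus\{0\})$ of degrees $\pm\alpha_i+l\delta$ and $d\delta$, which generate $U$ together with the $k_i^{\pm1}$. The $h_{i,d}$ commute with each other, and*
$$[h_{i,d},x^\pm_{j,l}]=\pm\frac{[db_{ij}]}{d}\,x^\pm_{j,l+d},\tag{2.1}$$
$$[x^+_{i,l},x^-_{j,l'}]=\delta_{ij}\frac{\psi^+_{i,l+l'}-\psi^-_{i,l+l'}}{q-q^{-1}},\tag{2.2}$$
*where*
$$\psi_i^\pm(z)=\sum_{l\in\mathbb Z}\psi^\pm_{i,l}z^l=k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{d>0}h_{i,\pm d}z^{\pm d}\Big).$$
*Moreover,*
$$x^+_{i,0}=e_i,\qquad x^-_{i,0}=f_i,\qquad x^-_{i,1}\in k_iU^+,\qquad x^+_{i,-1}\in k_i^{-1}U^-.\tag{2.3}$$

Property (2.3) is part of the construction. Up to sign, $x^-_{i,1}$ and $x^+_{i,-1}$ are the images of $f_i$ and $e_i$ under the braid operator of the $i$-th fundamental coweight. We use no other relation among these elements. In particular we do not assume that the surjection of [BFK] from the Drinfeld realization onto $U$ is injective.

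**Lemma 2.2.** *We have $h_{i,\pm1}\in U^\pm$. For $l\ge1$,*
$$x^+_{i,l}\in U^+,\qquad x^-_{i,l}\in k_iU^+,\qquad x^-_{i,-l}\in U^-,\qquad x^+_{i,-l}\in k_i^{-1}U^-.$$

*Proof.* By (2.2), $h_{i,1}=k_i^{-1}[e_i,x^-_{i,1}]$ and $h_{i,-1}=k_i[x^+_{i,-1},f_i]$. So (2.3) gives the first claim. Now choose $j$ with $b_{ji}\ne0$ and apply $\operatorname{ad}h_{j,\pm1}$ repeatedly to the elements in (2.3). ∎

### 2.3. Categories $\mathcal O$ and $\mathcal F$

Modules are $\mathbb Z_2$-graded, and morphisms are even. A *weight* is an element of the group $(\mathbb C^\times)^I\times\mathbb Z_2$, which we write additively. It records the eigenvalues of the $k_i$ $(i\in I)$ and the parity. The map $\alpha_j\mapsto((q^{b_{ij}})_i,p(j))$ embeds $Q$ in this group.

Let $\mathcal O$ be the category of $U$-modules which are direct sums of finite-dimensional weight spaces, with weights in a finite union of sets $\lambda-Q_+$. Let $\mathcal F$ be the full subcategory of finite-dimensional modules. Both are closed under tensor product, and $\mathcal F$ has duals.

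The category $\mathcal F$ contains the vector representation $V$ (see [HT] for the orthosymplectic case). It is irreducible, with highest weight $\varepsilon_1$ and one-dimensional weight spaces. Its action shows that $k_i^2\ne1$ in $U$.

**Definition 2.3.** Let $\mathcal C$ be $\mathcal F$ or $\mathcal O$. Two irreducible objects of $\mathcal C$ are *linked* if they are subquotients of one indecomposable object of $\mathcal C$. The *blocks* of $\mathcal C$ are the classes of the equivalence relation generated by linkage.

## 3. $\ell$-weights

### 3.1. Decomposition modulo $\ell$-roots

An *$\ell$-weight* $\Psi$ consists of a parity and of series $\Psi_i^\pm\in\mathbb C[[z^{\pm1}]]$ $(i\in I)$ with $\Psi_i^+(0)\Psi^-_i(\infty)=1$. The $\ell$-weights form a group $\mathcal G$ under multiplication.

For $E\in\mathcal O$, let $E_\Psi$ be the generalized eigenspace of the $\psi_i^\pm(z)$ with eigenvalues $\Psi_i^\pm$, in the given parity. The $q$-character $\operatorname{ch}_qE$ is the function $\Psi\mapsto\dim E_\Psi$ (cf. [FR]).

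Let $\mathcal P\subset\mathcal G$ consist of those $\Psi$ for which $\Psi_i^\pm$ are the expansions at $0$ and $\infty$ of one rational function $\Psi_i$. For $j\in I$ and $a\in\mathbb C^\times$, the *$\ell$-root* $A_{j,a}\in\mathcal P$ has parity $p(j)$ and components
$$(A_{j,a})_i=q^{b_{ij}}\frac{1-q^{-b_{ij}}az}{1-q^{b_{ij}}az}.$$
Its value on $h_{i,d}$ is $[db_{ij}]a^d/d$. Let $\mathcal Q$ be the subgroup generated by the $\ell$-roots.

For $g=\sum_lg_lt^l\in\mathbb C[t^{\pm1}]$, put $x_j^\pm[g]=\sum_lg_lx^\pm_{j,l}$.

**Lemma 3.1.** *Let $E$ be a $U$-module with a weight decomposition. Suppose that $E_\nu$ and $E_{\nu\pm\alpha_j}$ are finite-dimensional.*

1. *The set of $g$ with $x_j^\pm[g]E_\nu=0$ is a nonzero ideal of $\mathbb C[t^{\pm1}]$. Hence, on $E_\nu$, each $x^\pm_{j,l}$ is a linear combination of the $x^\pm_{j,l'}$ with $l'\ge1$, and also of those with $l'\le-1$.*
2. *If $E_\Psi\subset E_\nu$, then $x^\pm_{j,l}E_\Psi\subset\sum_aE_{\Psi A_{j,a}^{\pm1}}$.*

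*Proof.* The map $g\mapsto x_j^\pm[g]\in\operatorname{Hom}(E_\nu,E_{\nu\pm\alpha_j})$ has a nonzero kernel $J$. By (2.1), it carries multiplication by $\pm[db_{ij}]t^d/d$ to $\operatorname{ad}h_{i,d}$. Taking $d=\pm1$ and $b_{ij}\ne0$ shows that $J$ is an ideal. This gives (1).

The algebra $\mathbb C[t^{\pm1}]/J$ is a product of local algebras supported at points $t=a$. On the factor at $a$, the operator $\operatorname{ad}h_{i,d}$ has the single eigenvalue $\pm[db_{ij}]a^d/d$. This gives (2). ∎

**Proposition 3.2.** *For $E\in\mathcal O$ and $\chi\in\mathcal G/\mathcal Q$, the space $E_\chi=\bigoplus_{\Psi\in\chi}E_\Psi$ is a submodule. Hence all $\ell$-weights of an indecomposable object are congruent modulo $\mathcal Q$.*

*Proof.* It follows from Lemma 3.1(2), since the Drinfeld generators generate $U$. ∎

### 3.2. Highest $\ell$-weight modules

A *highest $\ell$-weight vector* is a nonzero homogeneous eigenvector of all $\psi^\pm_i(z)$ which is killed by all $x^+_{i,l}$. Let $M$ be generated by such a vector $v$, of $\ell$-weight $\Psi$ and weight $\lambda$. We call $M$ a *highest $\ell$-weight module*.

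By (2.1) and (2.2), $M$ is spanned by monomials in the $x^-_{i,l}$ applied to $v$. So $M_\lambda=\mathbb Cv$, and $M$ is indecomposable. It has a unique irreducible quotient $L(\Psi)$, which depends only on $\Psi$. Every irreducible object of $\mathcal O$ has this form.

For $E\in\mathcal O$, the multiplicities $[E:L(\Psi)]$ are defined by local composition series, as in [Kac, Section 9.6]. They are determined by $\operatorname{ch}_qE$, by induction on the weight. Put
$$\Sigma(E)=\{\Psi\mid L(\Psi)\text{ is a subquotient of }E\}=\{\Psi\mid[E:L(\Psi)]>0\}.$$

We write $\deg\Psi_i$ for the number of poles of $\Psi_i$, counted with multiplicity.

**Lemma 3.3.** *If $L(\Psi)\in\mathcal O$, then $\Psi\in\mathcal P$ and $\dim L(\Psi)_{\lambda-\alpha_i}=\deg\Psi_i$ for all $i\in I$.*

*Proof.* The weight space consists of the vectors $x_i^-[g]v$. By irreducibility, such a vector is zero if and only if it is killed by all $x^+_{i,l}$. By (2.2), this means
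$$g(z^{-1})\big(\Psi_i^+(z)-\Psi_i^-(z)\big)=0.$$
Some nonzero $g$ satisfies this equation. So $\Psi_i^\pm$ are expansions of one rational function $\Psi_i$, which is regular and nonzero at $0$ and $\infty$. The equation then says that $g(z^{-1})\Psi_i(z)$ is a Laurent polynomial. Such $g$ form an ideal of codimension $\deg\Psi_i$. ∎

## 4. Tensor products

### 4.1. Multiplicativity of highest $\ell$-weights

Fix $i\in I$, and choose $j\in I$ with $b_{ji}\ne0$. Put $h=-h_{j,1}/[b_{ji}]$, so that
$$h\in U^+_\delta,\qquad[h,x^-_{i,l}]=x^-_{i,l+1}.$$
Write $x^-_{i,1}=k_iy$ with $y\in U^+_{\delta-\alpha_i}$. We have
$$\Delta(h)=\sum_\gamma H_\gamma,\qquad H_\gamma\in U^+_\gamma\otimes U^+_{\delta-\gamma}k_\gamma^{-1},$$
with $H_0=1\otimes h$ and $H_\delta=h\otimes1$.

**Lemma 4.1.** *We have $H_{\alpha_i}=0$ and $H_{\delta-\alpha_i}=(q-q^{-1})\,y\otimes e_ik_i$.*

*Proof.* Write $H_{\alpha_i}=e_i\otimes y'k_i^{-1}$ and $H_{\delta-\alpha_i}=y''\otimes e_ik_i$. Consider the identity $[\Delta(h),\Delta(f_i)]=\Delta(k_iy)$. Its components of bidegrees $(0,\delta-\alpha_i)$ and $(\delta-\alpha_i,0)$ are
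$$(-1)^{p(i)}\frac{k_i-k_i^{-1}}{q-q^{-1}}\otimes y'k_i^{-1}+k_i\otimes k_iy=k_i\otimes k_iy,$$
$$k_iy\otimes1+k_iy''\otimes\frac{k_i^2-1}{q-q^{-1}}=k_iy\otimes k_i^2.$$
Since $k_i^2\neq1$, we get $y'=0$ and $y''=(q-q^{-1})y$. ∎

**Proposition 4.2.** *Let $M,N\in\mathcal O$ be generated by highest $\ell$-weight vectors $v,w$ of $\ell$-weights $\Psi,\Phi$. Then $v\otimes w$ is a highest $\ell$-weight vector of $\ell$-weight $\Psi\Phi$.*

*Proof.* The vector $v\otimes w$ spans the top weight space of $M\otimes N$, so it is a highest $\ell$-weight vector. Its $\ell$-weight is rational by Lemma 3.3. It therefore suffices to compute the eigenvalue of $\psi_i^+(z)$. After changing the parities of $M$ and $N$, we may assume that $v$ and $w$ are even.

On a module with a chosen highest $\ell$-weight vector $v$, let $D$ be the operator $h$ minus its eigenvalue on $v$. Then $x^-_{i,l}v=D^lf_iv$ for $l\ge0$. So $X_v=\sum_{l\ge1}z^lx^-_{i,l}v$ is the unique power series satisfying
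$$X_v=zD(f_iv+X_v).\tag{4.1}$$
By (2.2),
$$(q-q^{-1})e_iX_v=\big(\Psi_i(z)-\Psi_i(0)\big)v.\tag{4.2}$$

Put $\kappa=\Psi_i(0)$ and $\kappa'=\Phi_i(0)$. Let $v'\in M$ and $w'\in N$ have weights $\alpha_i$ below those of $v$ and $w$. If $H_\gamma\ne0$ and $\gamma\ne0,\delta$, then one of $\gamma$ and $\delta-\gamma$ lies in $Q_+\setminus\{0\}$. Thus $H_\gamma$ kills $v\otimes w$. It also kills $v'\otimes w$ and $v\otimes w'$, unless $\gamma=\alpha_i$ or $\gamma=\delta-\alpha_i$. We have
$$yv=\kappa^{-1}q^{b_{ii}}Df_iv,\qquad k_iw'=\kappa'q^{-b_{ii}}w'.$$
Hence Lemma 4.1 gives
$$D(v'\otimes w)=Dv'\otimes w,$$
$$D(v\otimes w')=v\otimes Dw'+(q-q^{-1})\kappa^{-1}\kappa'\,Df_iv\otimes e_iw'.$$

Now put
$$X=\kappa'\Phi_i(z)\,X_v\otimes w+\kappa\,v\otimes X_w .$$
We have $f_i(v\otimes w)=f_iv\otimes w+\kappa\,v\otimes f_iw$. By (4.2) we also have $(q-q^{-1})e_i(f_iw+X_w)=(\Phi_i(z)-\kappa'^{-1})w$. Therefore
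$$zD\big(f_i(v\otimes w)+X\big)=zD(f_iv+\kappa'\Phi_iX_v)\otimes w+\kappa\,v\otimes X_w+z(\kappa'\Phi_i-1)Df_iv\otimes w .$$
The right-hand side equals $X$ by (4.1). So $X=X_{v\otimes w}$. Finally,
$$(q-q^{-1})e_iX=\big(\Phi_i(\Psi_i-\kappa)+\kappa(\Phi_i-\kappa')\big)\,v\otimes w=(\Psi_i\Phi_i-\kappa\kappa')\,v\otimes w .$$
Comparison with (4.2) proves the claim. ∎

### 4.2. Generic cyclicity and fusion

We keep the assumptions of Proposition 4.2. The modules $M\otimes N_a$ have the same underlying weight-graded space for all $a$.

**Lemma 4.3.** *For each weight $\nu$, there are monomials $u_1,\dots,u_d$ in the $e_i,f_i$ $(i\in\hat I)$ such that the vectors $u_t(v\otimes w)$ form a basis of $(M\otimes N_a)_\nu$ for all but finitely many $a$.*

*Proof.* We first note that
$$U^-v=M,\qquad U^+w=N.\tag{4.3}$$
Indeed, $M$ is spanned by monomials in the $x^-_{i,l}$ applied to $v$. By Lemma 3.1(1) we need only $l\le-1$, and these elements lie in $U^-$. For $N$ we use $l\ge1$ instead, and these elements lie in $k_iU^+$.

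Put $a=c^{-\mathsf h}$, where $\mathsf h=\operatorname{ht}\theta+1$. Let $\mu$ be the weight of $w$. Conjugate the action on $N_a$ by the operator which is $c^{\operatorname{ht}\beta}$ on $N_{\mu-\beta}$. Then $e_i$ and $f_i$ act as $c^{-1}e_i$ and $cf_i$, for all $i\in\hat I$. So $ce_i$ and $f_i$ act on the tensor product as
$$1\otimes e_i+c\,e_i\otimes k_i^{-1},\qquad f_i\otimes1+c\,k_i\otimes f_i .\tag{4.4}$$
At $c=0$, monomials in these operators applied to $v\otimes w$ span $M\otimes N$, by (4.3). Choose monomials which give a basis of the $\nu$-weight space at $c=0$. The corresponding determinant is a nonzero polynomial in $c$. ∎

**Proposition 4.4.** *There is a highest $\ell$-weight module $M*N\in\mathcal O$, of highest $\ell$-weight $\Psi\Phi$, such that $\operatorname{ch}_q(M*N)=\operatorname{ch}_q(M\otimes N)$. In particular,*
$$\Sigma(M*N)=\Sigma(M\otimes N)\supset\Sigma(M)\Sigma(N).\tag{4.5}$$

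*Proof.* Regard $a$ as an indeterminate, and let $R$ be the local ring of $\mathbb C[a]$ at $a=1$. Then $E=R\otimes(M\otimes N_a)$ is an $R\otimes U$-module. Let $Y$ be the submodule generated by $v\otimes w$. By Lemma 4.3, each $Y_\nu$ is a free $R$-submodule of $E_\nu$ of full rank. Put $M*N=Y/(a-1)Y$. It is generated by the image of $v\otimes w$, which is a highest $\ell$-weight vector of $\ell$-weight $\Psi\Phi$.

Any polynomial in the $h_{i,d}$ has the same characteristic polynomial on $Y_\nu$ as on $E_\nu$. Setting $a=1$ gives the equality of $q$-characters.

If $\Theta\in\Sigma(M)$ and $\Theta'\in\Sigma(N)$, then $L(\Theta)\otimes L(\Theta')$ is a subquotient of $M\otimes N$. It has the subquotient $L(\Theta\Theta')$ by Proposition 4.2. This proves (4.5). ∎

The following consequence is not needed for Theorem A.

**Corollary 4.5.** *Let $M,N\in\mathcal O$ be irreducible. Then $M\otimes N_a$ is irreducible and isomorphic to $N_a\otimes M$ for all $a$ outside a countable set. The set is finite if $M,N\in\mathcal F$.*

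*Proof.* Let $v^*$ and $w^*$ be the functionals dual to the top weight spaces. Every nonzero weight vector of $M$ or $N$ is sent to a nonzero multiple of $v$ or $w$ by a monomial in the $x^+_{i,l}$. By Lemmas 2.2 and 3.1(1), $v^*U^-$ and $w^*U^+$ are the whole restricted duals of $M$ and $N$.

Now apply (4.4) as in Lemma 4.3. For $a$ outside a set as in the statement, $v\otimes w$ generates $M\otimes N_a$, and $v^*\otimes w^*$ generates its restricted dual. So $M\otimes N_a$ is irreducible. The same holds for $N_a\otimes M$, and the two modules have the same highest $\ell$-weight. ∎

## 5. Blocks

### 5.1. Realization of $\ell$-roots

**Lemma 5.1.** *For each $i\in I$ and $a\in\mathbb C^\times$, there are a finite-dimensional highest $\ell$-weight module $Z$ and an element $\Xi\in\mathcal P$ such that*
$$\{1,\ \Xi,\ \Xi A_{i,a}^{-1}\}\subset\Sigma(Z).$$

*Proof.* Call $i$ *good* if there is $M=L(\Psi)\in\mathcal F$ with $\Psi_i$ nonconstant.

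*Step 1.* Suppose that $i$ is good. The function $\Psi_i$ has a zero and a pole in $\mathbb C^\times$. Choose $c$ such that $\Psi_i(cz)$ vanishes at a pole of $\Psi_i(z)$. Put $N=M_c=L(\Phi)$, so that $\Phi_i(z)=\Psi_i(cz)$.

Let $W=M*N$, and let $\lambda$ be its highest weight. By Lemma 3.3,
$$\dim W_{\lambda-\alpha_i}=\deg\Psi_i+\deg\Phi_i>\deg(\Psi_i\Phi_i)=\dim L(\Psi\Phi)_{\lambda-\alpha_i}.$$
Since $\dim W_\lambda=1$, some composition factor of $W$ has highest weight $\lambda-\alpha_i$. The space $W_{\lambda-\alpha_i}$ is spanned by the images of $W_\lambda$ under the $x^-_{i,l}$. By Lemma 3.1(2), the highest $\ell$-weight of this factor is $\Psi\Phi A_{i,b}^{-1}$ for some $b$. After replacing $M$ and $N$ by $M_{a/b}$ and $N_{a/b}$, we may assume $b=a$.

The duals $M^*$ and $N^*$ are irreducible, hence highest $\ell$-weight modules. Put $W'=N^**M^*$ and $Z=W*W'$. Then $Z$ has the same composition factors as $M\otimes N\otimes N^*\otimes M^*$, and the trivial module is one of them. So $1\in\Sigma(Z)$. Let $\Xi$ be the highest $\ell$-weight of $Z$. By (4.5), $\Xi A_{i,a}^{-1}\in\Sigma(Z)$. This proves the lemma for good $i$.

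*Step 2.* The node $1$ is good, by Lemma 3.3 applied to $V$. Suppose that $i$ is good and $b_{ji}\ne0$. The $j$-th component of $A_{i,a}$ is nonconstant. So one of $\Xi$ and $\Xi A_{i,a}^{-1}$ has a nonconstant $j$-th component, and $j$ is good. Since $(b_{ij})$ is indecomposable, every node is good. ∎

### 5.2. The linkage principle

**Theorem 5.2.** *Let $\mathcal C$ be $\mathcal F$ or $\mathcal O$, and let $L(\Psi),L(\Psi')\in\mathcal C$. The following are equivalent.*

1. *$L(\Psi)$ and $L(\Psi')$ lie in the same block of $\mathcal C$.*
2. *$\Psi^{-1}\Psi'\in\mathcal Q$.*
3. *There are highest $\ell$-weight modules $W,W'\in\mathcal C$ with $\Psi\in\Sigma(W)$, $\Psi'\in\Sigma(W')$ and $\Sigma(W)\cap\Sigma(W')\ne\emptyset$.*

*Proof.* By Proposition 3.2, (1) implies (2). Highest $\ell$-weight modules are indecomposable, so (3) implies (1).

Assume (2). There are $\ell$-roots $B_1,\dots,B_l$, and an integer $k$ with $0\le k\le l$, such that
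$$\Psi\,B_1^{-1}\cdots B_k^{-1}=\Psi'\,B_{k+1}^{-1}\cdots B_l^{-1}.\tag{5.1}$$
For each $B_t$, take $Z_t$ and $\Xi_t$ as in Lemma 5.1. Let $Z=(\cdots(Z_1*Z_2)*\cdots)*Z_l$, and put $\Xi=\Xi_1\cdots\Xi_l$. By (4.5), $\Sigma(Z)$ contains
$$1,\qquad\Xi B_1^{-1}\cdots B_k^{-1},\qquad\Xi B_{k+1}^{-1}\cdots B_l^{-1}.$$

Put $W=L(\Psi)*Z$ and $W'=L(\Psi')*Z$. They lie in $\mathcal C$, because $Z$ is finite-dimensional. By (4.5) again, $\Psi\in\Sigma(W)$ and $\Psi'\in\Sigma(W')$. Both sets also contain the product of $\Xi$ with (5.1). This proves (3). ∎

### 5.3. Existence of irreducible modules

To identify $\mathcal B(\mathcal O)$ we need the converse of Lemma 3.3. For $n=0$ it is a theorem of Mukhin and Young [MY]. Since we work with the Drinfeld–Jimbo algebra, even the existence of a module with a given highest $\ell$-weight requires a proof.

**Proposition 5.3.** *For every $\Psi\in\mathcal P$, there is an irreducible module in $\mathcal O$ with highest $\ell$-weight $\Psi$.*

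*Proof. Step 1.* Let $\mathbb H$ be the ring of polynomials in commuting variables $k_i^{\pm1}$ and $h_{i,d}$. Up to parity, $\ell$-weights are the characters of $\mathbb H$. Let $\mathfrak n$ be the left ideal of $U$ generated by the $x^+_{i,l}$, and let $J$ be its preimage under the natural map $\mathbb H\to U$.

By (2.1) and (2.2), $U/\mathfrak n$ is a $Q$-graded $(U,\mathbb H)$-bimodule whose part of degree zero is $\mathbb H/J$. If $\Psi$ vanishes on $J$, then $(U/\mathfrak n)\otimes_{\mathbb H}\mathbb C_\Psi$ is a nonzero highest $\ell$-weight module. We claim that $J=0$.

Let $F\in J$. It involves finitely many $h_{i,d}$, so it is a function on an algebraic group $G=(\mathbb C^\times)^I\times\mathbb C^e$. The highest $\ell$-weights of irreducible objects of $\mathcal F$ form a monoid, by Proposition 4.2, and $F$ vanishes on it. The Zariski closure $G'$ of its image in $G$ is a closed submonoid, hence a subgroup. By Lemma 5.1, $G'$ contains the images of all $\ell$-roots.

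The group $G'$ is the product of a closed subgroup of $(\mathbb C^\times)^I$ and a linear subspace of $\mathbb C^e$. The first factor contains $(q^{b_{ij}})_i$ for all $j$, so it is the whole torus. The second contains the vectors $([db_{ij}]a^d/d)_{i,d}$ for all $j$ and $a$.

The determinant $\det([db_{ij}])_{i,j}$ is a Laurent polynomial in $q$ with integer coefficients. Its value at $1$ is $d^r\det(b_{ij})\ne0$, so it is nonzero at the transcendental number $q$. Hence these vectors span $\mathbb C^e$. Thus $G'=G$ and $F=0$.

*Step 2.* By Step 1, the module $L=L(\Psi)$ exists. Let $\lambda$ be its highest weight. We prove by induction on $\operatorname{ht}\beta$ that

- (a) $L_{\lambda-\beta}$ is finite-dimensional;
- (b) on $L_{\lambda-\beta}$, the series $\psi_i^\pm(z)$ are the expansions of one rational function, for each $i$.

This is clear for $\beta=0$. Let $\beta\ne0$. Then $L_{\lambda-\beta}$ is the sum over $j$ of the spaces $\sum_lx^-_{j,l}L_\nu$, where $\nu=\lambda-\beta+\alpha_j$. Fix $j$.

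By (b) for $L_\nu$, there is $g_0\ne0$ with $g_0(z^{-1})(\psi_j^+(z)-\psi_j^-(z))L_\nu=0$. By (a) and Lemma 3.1(1), for each $i\in I$ there is $g_i\neq0$ whose multiples $g$ satisfy $x_j^-[g]L_{\nu+\alpha_i}=0$. Let $J'$ be the ideal generated by $g_0\prod_ig_i$.

For $g\in J'$, relation (2.2) shows that every $x^+_{i,l}$ kills $x_j^-[g]L_\nu$. Since $L$ is irreducible, $x_j^-[g]L_\nu=0$. This proves (a).

By (2.1),
$$\psi_i^\pm(z)\,x_j^-[g]=x_j^-\big[g\cdot(A_{j,t})_i^{-1}\big]\,\psi_i^\pm(z),$$
where $(A_{j,t})_i^{-1}$ is expanded in $z^{\pm1}$. On $L_\nu$ we may regard this factor as a rational function of $z$ with values in the finite-dimensional algebra $\mathbb C[t^{\pm1}]/J'$. This proves (b). ∎

### 5.4. Proof of Theorem A

By Lemma 3.3 and Theorem 5.2, the map $L(\Psi)\mapsto\Psi\mathcal Q$ induces injections of $\mathcal B(\mathcal F)$ and $\mathcal B(\mathcal O)$ into $\mathcal P/\mathcal Q$. The second is surjective by Proposition 5.3.

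By Propositions 3.2 and 4.4, all irreducible subquotients of $L(\Psi)\otimes L(\Phi)$ lie in the block $\Psi\Phi\mathcal Q$. So the tensor product induces the multiplication of $\mathcal P/\mathcal Q$.

If $M\in\mathcal F$ is irreducible, then $M\otimes M^*$ has a trivial subquotient. Hence the block of $M^*$ is inverse to that of $M$, and $\mathcal B(\mathcal F)$ is a subgroup. ∎

## 6. The groups of blocks

### 6.1. Divisors

Let $\langle a\rangle$ $(a\in\mathbb C^\times)$ be the standard basis of $\mathbb A$, so that $\mathsf q=\langle q\rangle$. The ring $\mathbb A$ is free over $\mathbb Z[\mathsf q^{\pm1}]$. Let $\mathbb I\subset\mathbb A$ be the augmentation ideal. Put
$$\operatorname{div}\Big(c\prod_a(1-az)^{n_a}\Big)=\sum_an_a\langle a\rangle .$$

The map $\Psi\mapsto(\operatorname{div}\Psi_i)_{i\in I}$ is a surjection $\mathcal P\to\mathbb I^r$. Its kernel consists of the $\ell$-weights with all $\Psi_i=\pm1$, which are those of the one-dimensional modules.

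Let $C=([b_{ij}]_{\mathsf q})_{i,j\in I}$. The image of $A_{j,a}$ is $\langle a\rangle(\mathsf q^{-1}-\mathsf q)$ times the $j$-th column of $C$. So Theorem A gives
$$\overline{\mathcal B}(\mathcal O)=\mathbb I^r/(\mathsf q^{-1}-\mathsf q)C\mathbb A^r .$$
The element $\mathsf q^{-1}-\mathsf q$ is not a zero divisor, and $\mathbb I/(\mathsf q^{-1}-\mathsf q)\mathbb A=\mathrm{Div}^0$. We obtain an exact sequence
$$0\longrightarrow\mathbb A^r/C\mathbb A^r\longrightarrow\overline{\mathcal B}(\mathcal O)\longrightarrow(\mathrm{Div}^0)^r\longrightarrow0,\tag{6.1}$$
in which the first map is multiplication by $\mathsf q^{-1}-\mathsf q$.

### 6.2. Proof of Theorem B

In this subsection we write $[k]$ for $[k]_{\mathsf q}$. Let $\omega_1,\dots,\omega_r$ be the standard generators of $\mathbb A^r/C\mathbb A^r$. Put $\omega_0=0$, $u=s_1\omega_1$ and $\rho_j=s_1+\dots+s_j$.

(1) Away from the last nodes, the $j$-th column of $C$ gives the relation
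$$[s_j+s_{j+1}]\,\omega_j=s_j\omega_{j-1}+s_{j+1}\omega_{j+1}.$$
These relations determine $\omega_{j+1}$ recursively. The solution is $\omega_j=[\rho_j]u$, because
$$[s_j+s_{j+1}][\rho_j]=s_j[\rho_{j-1}]+s_{j+1}[\rho_{j+1}].$$
It remains to consider the last columns.

*Type $A$.* We get $\omega_j=[\rho_j]u$ for all $j$. The last column gives $[\rho]u=0$.

*Type $B$.* Again $\omega_j=[\rho_j]u$ for all $j$. The last column gives $\omega_r=\omega_{r-1}$, that is, $[\rho]u=[\rho-1]u$.

*Type $D$.* We get $\omega_j=[\rho_j]u$ for $j\le r-2$. Column $r-2$ gives
$$\omega_{r-1}+\omega_r=[\rho-1]u.\tag{6.2}$$
If $s_{r-1}=1$, the last two columns give $[2]\omega_{r-1}=[2]\omega_r=[\rho-2]u$. If $s_{r-1}=-1$, they give $[2]\omega_{r-1}=[2]\omega_r=[\rho]u$. Put $\omega=\omega_r$ and eliminate $\omega_{r-1}$ by (6.2). Since $[2][\rho-1]=[\rho]+[\rho-2]$, both cases become
$$[2]\omega=[\rho]u=[\rho-2]u.$$

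Thus $\mathbb A^r/C\mathbb A^r\cong K$ in all types, and (1) follows from (6.1).

(2) Let $V=L(\Psi)$. By Lemma 3.3, $\Psi_i$ is constant for $i>1$, and $\deg\Psi_1=1$. Since $\Psi_1(0)=\Psi_1(\infty)^{-1}=q^{s_1}$, we have
$$\operatorname{div}\Psi_1=s_1(\mathsf q^{-1}-\mathsf q)\langle c\rangle$$
for some $c\in\mathbb C^\times$. So the class of $V_a$ is $\langle ac\rangle u$, and these classes generate $\mathbb Au$.

In types $A$ and $B$, the annihilator of $u$ is read off from the presentation. In type $D$, the element $[2]$ is not a zero divisor. Hence the annihilator is generated by $[\rho]-[\rho-2]=\mathsf q^{1-\rho}(1+\mathsf q^{2\rho-2})$.

(3) We use the classification in [Zh]. For the distinguished fundamental system, $L(\Psi)$ with $\Psi\in\mathcal P$ is finite-dimensional if and only if, for every even node $i$,
$$\Psi_i(z)=\pm q^{s_i\deg P_i}\,P_i(q^{-2s_i}z)/P_i(z)$$
for a polynomial $P_i$ with $P_i(0)=1$. There is no condition at the odd node $i=m$.

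The divisors of these $\ell$-weights generate the group of $(d_i)\in\mathbb I^r$ with $d_i\in(\mathsf q^{-1}-\mathsf q)\mathbb A$ for $i\ne m$. So $\overline{\mathcal B}(\mathcal F)$ is the preimage in (6.1) of the $m$-th factor $\mathrm{Div}^0$. ∎

**Example 6.1.** In type $D$, put $\xi=q^{2(m-n-1)}$. Each tensor product of vector representations lies in a single block. Two such products $V_{a_1}\otimes\dots\otimes V_{a_k}$ and $V_{b_1}\otimes\dots\otimes V_{b_l}$ lie in the same block, up to a one-dimensional twist, exactly when the multiset $\{a_t\}$ can be turned into $\{b_t\}$ by inserting and deleting pairs $\{c,c\xi\}$. For $\mathfrak{osp}(2n+2|2n)$, this says that each spectral parameter occurs with the same parity on both sides.

## 7. Remarks

### 7.1. Oscillator representations

In type $D$, the module $K$ is unchanged when $\rho$ is replaced by $2-\rho$ and $u$ by $-u$. So it depends only on $N=|m-n-1|+1$. For $N\ge4$, it is the group of blocks of type 1 finite-dimensional representations of $U_q(D_N^{(1)})$ [CM].

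The identity $[\rho]_{\mathsf q}-\mathsf q[\rho-1]_{\mathsf q}=\mathsf q^{1-\rho}$ and (6.2) show that $K$ is generated by $\omega_{r-1}$ and $\omega_r$. For $U_q(D_N^{(1)})$ these are the classes of the two half-spin representations.

In the super case the same role is played by the two $q$-oscillator representations $\mathcal W^\pm(x)$ of [KLO, Section 2.5], transported to $U$ by the change of generators in [KLO, Section 2.2]. Each has a half-spin highest weight and one-dimensional weight spaces. The argument for $V$ in Section 6.2 then shows that their classes are $\omega_r$ and $\omega_{r-1}$, up to units of $\mathbb A$.

Thus the oscillator representations generate the integral blocks of $\mathcal O$, with exactly the relations satisfied by the half-spin representations of $U_q(D_N^{(1)})$. This is a form of the spin–oscillator correspondence which holds in finite rank. Also, Corollary 4.5 extends to all irreducible modules in $\mathcal O$ the generic irreducibility proved for particular families in [KLO, Sections 6.1 and 7.2].

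### 7.2. Other types

Sections 3–5 use only Theorem 2.1, the nondegeneracy and indecomposability of $(b_{ij})$, and one finite-dimensional irreducible module on which the $k_i^2$ act nontrivially. So Theorem A holds for any fundamental system of an untwisted affine superalgebra for which these ingredients are available. Drinfeld generators for $D(2,1;\alpha)$ are constructed in [HSTY]. Twisted types, and diagrams with a non-isotropic odd node, need a modified form of (2.1) and are not treated here.

## References

[Be] J. Beck, *Braid group action and quantum affine algebras*, Comm. Math. Phys. 165 (1994).

[BFK] L. Bezerra, V. Futorny, I. Kashuba, *Drinfeld realization for quantum affine orthosymplectic superalgebras*, arXiv:2405.05533.

[Bo] J. Bowman, *Irreducible modules for the quantum affine algebra $U_q(\mathfrak g)$ and its Borel subalgebra*, J. Algebra 316 (2007).

[CaM] L. Calixto, T. Macedo, *Finite-dimensional representations of map superalgebras*, arXiv:2105.06994.

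[CM] V. Chari, A. Moura, *Characters and blocks for finite-dimensional representations of quantum affine algebras*, Int. Math. Res. Not. (2005).

[Da] I. Damiani, *La $R$-matrice pour les algèbres quantiques de type affine non tordu*, Ann. Sci. École Norm. Sup. 31 (1998).

[EM] P. Etingof, A. Moura, *Elliptic central characters and blocks of finite dimensional representations of quantum affine algebras*, Represent. Theory 7 (2003).

[FR] E. Frenkel, N. Reshetikhin, *The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras*, Contemp. Math. 248 (1999).

[He] D. Hernandez, *Representations of quantum affinizations and fusion product*, Transform. Groups 10 (2005).

[HJ] D. Hernandez, M. Jimbo, *Asymptotic representations and Drinfeld rational fractions*, Compos. Math. 148 (2012).

[HSTY] I. Heckenberger, F. Spill, A. Torrielli, H. Yamane, *Drinfeld second realization of the quantum affine superalgebras of $D^{(1)}(2,1;x)$ via the Weyl groupoid*, RIMS Kôkyûroku Bessatsu B8 (2008).

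[HT] K. Hong, A. Tsymbaliuk, *Orthosymplectic $R$-matrices*, arXiv:2408.16720.

[Kac] V. Kac, *Infinite dimensional Lie algebras*, third edition, Cambridge University Press, 1990.

[KKOP] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Simply laced root systems arising from quantum affine algebras*, Compos. Math. 158 (2022).

[KLO] J.-H. Kwon, S.-M. Lee, M. Okado, *Oscillator representations of quantum affine orthosymplectic superalgebras*, arXiv preprint, April 2023.

[KLO2] J.-H. Kwon, S.-M. Lee, M. Okado, *Oscillator representations of quantum affine orthosymplectic superalgebras II*, arXiv:2610.28249.

[MY] E. Mukhin, C. A. S. Young, *Affinization of category $\mathcal O$ for quantum groups*, Trans. Amer. Math. Soc. 366 (2014).

[Ya] H. Yamane, *On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras*, Publ. RIMS 35 (1999).

[Zh] H. Zhang, *Representations of quantum affine superalgebras*, Math. Z. 278 (2014).
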